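\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}

\begin{document}

\title[Embedded eigenvalues and Sturm comparison]{Absence of non-threshold embedded eigenvalues for NLS ground states by Sturm comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We study the linearization of
	\begin{equation*}
		i\partial_t\psi+\Delta\psi+|\psi|^{p-1}\psi=0
	\end{equation*}
	at its ground state on $\bbR^d$. T.~Kim recently showed that it has no embedded eigenvalues away from the thresholds, in every dimension and for every energy-subcritical or energy-critical power. We give a short elementary proof that covers both regimes at once. It applies Green's identity at two radii, with comparison functions generated by the symmetries of the equation. No fourth-order equation, operator factorization, or variational property of the ground state is needed.
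\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the ground states of the focusing equation
\begin{equation}\label{eq:NLS}
	i\partial_t\psi+\Delta\psi+|\psi|^{p-1}\psi=0,\qquad (t,x)\in\bbR\times\bbR^d.
\end{equation}
The power $p$ is energy-subcritical when
\begin{equation}\label{eq:range}
	1<p<\infty\quad(d=1,2),\qquad 1<p<\tfrac{d+2}{d-2}\quad(d\ge3).
\end{equation}
The ground state is then the positive radial solution $Q\in H^1(\bbR^d)$ of $-\Delta Q+Q=Q^p$. It is smooth and radially decreasing, and $Q$ and $\nabla Q$ decay exponentially; see \cite[Section~8.1]{Cazenave} and \cite{Kwong}. The linearization of \eqref{eq:NLS} at $e^{it}Q$ is generated by
\begin{equation*}
	L_Q\coloneqq\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
	L_-\coloneqq-\Delta+1-Q^{p-1},\qquad L_+\coloneqq-\Delta+1-pQ^{p-1},
\end{equation*}
whose essential spectrum is $\{i\omega:\omega\in\bbR,\ |\omega|\ge1\}$.

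For the energy-critical power $p=\frac{d+2}{d-2}$, $d\ge3$, the ground state is the stationary solution
\begin{equation*}
	W(x)\coloneqq\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-(d-2)/2},\qquad -\Delta W=W^p.
\end{equation*}
The corresponding generator is
\begin{equation*}
	H\coloneqq\begin{pmatrix}0&H_-\\-H_+&0\end{pmatrix},\qquad
	H_-\coloneqq-\Delta-W^{p-1},\qquad H_+\coloneqq-\Delta-pW^{p-1},
\end{equation*}
and its essential spectrum is the whole imaginary axis. Both $L_Q$ and $H$ act on $L^2(\bbR^d;\bbC^2)$ with domain $H^2(\bbR^d;\bbC^2)$.

Dispersive estimates and stability theorems for solitons commonly assume that the essential spectrum contains no eigenvalues \cite{Cuccagna,ErdoganSchlag,Schlag}. On the line, this was proved for $p\ge5$ in \cite{Perelman,KriegerSchlag}, and for general nonlinearities by Collot--Germain--Pacherie \cite{CGP}. In higher dimensions, numerical verifications appear in \cite{MarzuolaSimpson,AsadSimpson}. D.~Li--Yang \cite{LiYang} settled the cubic equation on $\bbR^3$, and Z.~Li \cite{ZLi} treated the mass-critical power for $d\le10$.

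The general statements are the following two theorems of Kim \cite{Kim}. Our purpose is to give a simpler proof of them.

\begin{thm}\label{thm:sub}
	Assume \eqref{eq:range}. If $\omega\in\bbR$ and $|\omega|>1$, then $i\omega$ is not an eigenvalue of $L_Q$.
\end{thm}

\begin{thm}\label{thm:crit}
	Assume $d\ge3$. If $\omega\in\bbR$ and $\omega\ne0$, then $i\omega$ is not an eigenvalue of $H$.
\end{thm}

The difficulty lies in the radial sector. There the proof in \cite{Kim} passes to a fourth-order equation for the phase gradient and factorizes it by means of an auxiliary weight. It then shows that the middle factor is nonnegative, using the variational inequality $L_+\ge0$ on $\{Q^p\}^\perp$ from \cite{CGNT}. The critical case uses a different weight and a different factorization. We replace all of this by two applications of Green's identity to the original second-order system, and the same computation proves both theorems. The only external inputs are the properties of $Q$ listed above and textbook facts on linear equations.

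Several ideas are borrowed. Propagating signs inward from infinity with the help of $Q$ and $-\partial_rQ$ is the method of \cite{CGP}, and our treatment of the nonradial sectors is essentially that of \cite{CGP,Kim}. From \cite{Kim} we also take the idea of tracking the sign of the phase gradient, called $m$ below, and pairing it with $\partial_r(Q^{p-1})$. The comparison functions $r\partial_rQ+\beta Q$ come from the uniqueness theory for $Q$; see Kwong \cite{Kwong} and McLeod \cite{McLeod}. The new step is to test the eigenvalue equation against the member of this family that vanishes at the last zero of $m$.

\subsection{Notation}

Primes denote derivatives in $r=|x|$, and $\Delta$ acts on functions of $r$ as $\partial_r^2+\frac{d-1}r\partial_r$. The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of $r$.

We put $\kappa\coloneqq1$ in the subcritical case. In the critical case we put $\kappa\coloneqq0$ and write $Q,L_\pm,L_Q$ for $W,H_\pm,H$. Thus, in both cases,
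\begin{equation}\label{eq:Q}
	-\Delta Q+\kappa Q=Q^p,\qquad L_-=-\Delta+\kappa-Q^{p-1},\qquad L_+=-\Delta+\kappa-pQ^{p-1},
\end{equation}
the functions $Q,Q',Q''$ are bounded, and $Q^{p-1}\lesssim r^{-2}$. The two theorems say that $L_Q$ has no eigenvalue $i\omega$ with $\omega$ real and $|\omega|>\kappa$.

\section{Comparison functions and monotonicity}\label{sec:comparison}

For $\beta\in\bbR$, we define
\begin{equation*}
	\theta\coloneqq-\frac{rQ'}{Q},\qquad y_\beta\coloneqq-rQ'-\beta Q=(\theta-\beta)Q,\qquad \alpha\coloneqq\frac2{p-1}.
\end{equation*}
Equation \eqref{eq:Q} and its derivative in $r$ give
\begin{equation}\label{eq:kernel}
	L_-Q=0,\qquad \Big(L_++\frac{d-1}{r^2}\Big)Q'=0.
\end{equation}
We also have $L_+Q=-(p-1)Q^p$ and, by scaling, $L_+(rQ')=2Q^p-2\kappa Q$. Hence
\begin{equation}\label{eq:Ly}
	\frac{L_+y_\beta}{Q}=2\kappa-(p-1)(\alpha-\beta)Q^{p-1}.
\end{equation}
The right-hand side is nonnegative if $\beta=\alpha$, and it is increasing in $r$ if $\beta<\alpha$.

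The sign of $y_\beta$ itself is governed by the following classical fact \cite{Kwong}. We include its known proof by the Pohozaev identity; compare \cite[Section~2]{Tang}.

\begin{lem}\label{lem:theta}
	We have $\theta'>0$ on $(0,\infty)$. In particular, $Q'<0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
	Let $\gamma\coloneqq\frac{2d}{p+1}-(d-2)$ and
	\begin{equation*}
		P\coloneqq r^d\Big((Q')^2-\kappa Q^2+\frac2{p+1}Q^{p+1}\Big)+(d-2)r^{d-1}QQ'.
	\end{equation*}
	Then $P(0)=0$, and \eqref{eq:Q} gives
	\begin{equation*}
		P'=r^{d-1}Q^2(\gamma Q^{p-1}-2\kappa),\qquad
		r^{d-1}Q^2\theta'=P+\frac{p-1}{p+1}r^dQ^{p+1}.
	\end{equation*}
	It is therefore enough to show that $P\ge0$. In the critical case $\gamma=\kappa=0$, so $P\equiv0$. In the subcritical case $\gamma>0$, so $\gamma Q^{p-1}-2$ is decreasing. For each $r$, it follows that $P'\ge0$ on $(0,r)$ or $P'\le0$ on $(r,\infty)$. Since $P$ vanishes at $0$ and at infinity, $P(r)\ge0$.
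\end{proof}

\section{Energy-subcritical and energy-critical exclusion}\label{sec:proof}

Suppose that $i\omega$ is an eigenvalue of $L_Q$ with $\omega$ real and $|\omega|>\kappa$. After complex conjugation if necessary, $\omega>\kappa$. Writing the eigenfunction as $(U,-iV)$, we have $L_+U=-\omega V$ and $L_-V=-\omega U$. This system is real, so we may take $U,V$ real, and they are smooth by elliptic regularity. Choose a real spherical harmonic $Y$, of degree $\ell\ge0$, such that
\begin{equation*}
	(u,v)(r)\coloneqq\int_{\bbS^{d-1}}(U,V)(r\sigma)Y(\sigma)\,d\sigma
\end{equation*}
is not identically zero. When $d=1$, this amounts to taking the even part ($\ell=0$) or the odd part ($\ell=1$). The functions $u,v$ are smooth on $[0,\infty)$, belong to $L^2(r^{d-1}dr)$, and solve
\begin{equation}\label{eq:system}
	\Big(L_++\frac\lambda{r^2}\Big)u=-\omega v,\qquad
	\Big(L_-+\frac\lambda{r^2}\Big)v=-\omega u,\qquad \lambda\coloneqq\ell(\ell+d-2)\ge0.
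\end{equation}
The definition of $v$ also shows that
\begin{equation}\label{eq:origin}
	v'(0)=0\quad\text{if }\ell=0,\qquad v(0)=0\quad\text{if }\ell\ge1.
\end{equation}

At infinity we need only a sign and some decay, and these can be obtained without constructing a fundamental system.

\begin{lem}\label{lem:tail}
	The functions $u,v,u',v'$ decay exponentially. After replacing $(u,v)$ by $(-u,-v)$ if necessary, $u$ and $v$ are positive for all large $r$.
\end{lem}

\begin{proof}
	Put $f\coloneqq r^{(d-1)/2}(u+v)$, $g\coloneqq r^{(d-1)/2}(u-v)$, $\mu\coloneqq\sqrt{\omega+\kappa}$ and $\nu\coloneqq\sqrt{\omega-\kappa}$, so that $\mu\ge\nu>0$. By \eqref{eq:system},
	\begin{equation*}
		|f''-\mu^2f|+|g''+\nu^2g|\lesssim r^{-2}(|f|+|g|).
	\end{equation*}
	Since $f,g\in L^2(1,\infty)$, we get $f,g\in H^2(1,\infty)$, and so $f,g,f',g'\to0$ at infinity. Consequently,
	\begin{align*}
		(f'+\mu f)(r)&=-\int_r^\infty e^{\mu(r-\rho)}(f''-\mu^2f)\,d\rho,\\
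		(g'+i\nu g)(r)&=-\int_r^\infty e^{i\nu(r-\rho)}(g''+\nu^2g)\,d\rho.
	\end{align*}
	Let $M(r)$ be the maximum of $\max(|f|,|g|)$ on $[r,\infty)$. It is positive by uniqueness for the ODE \eqref{eq:system}. Both integrals are $O(M(r)/r)$, so there is $R\ge1$ such that
	\begin{equation}\label{eq:tail}
		|f'+\mu f|+|g'+i\nu g|\le\tfrac\nu2M\qquad\text{on }[R,\infty).
	\end{equation}

	Fix $r\ge R$, and let $s\ge r$ be a point where the maximum $M(r)$ is attained. Then $M(s)=M(r)$. As $g$ is real, \eqref{eq:tail} gives $|g(s)|\le M(s)/2$, and hence $|f(s)|=M(s)$. Using \eqref{eq:tail} again, we find $f'(s)/f(s)\le-\mu/2$. Thus $s$ cannot be an interior maximum point of $|f|$ on $[r,\infty)$, which forces $s=r$. We have shown that
	\begin{equation*}
		|f|=M>0,\qquad |g|\le|f|/2,\qquad f'/f\le-\mu/2\qquad\text{on }[R,\infty).
	\end{equation*}
	Therefore $f+g$ and $f-g$ have the constant sign of $f$ there, and $M\lesssim e^{-\mu r/2}$. Finally, $|f'|+|g'|\lesssim M$ by \eqref{eq:tail}.
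\end{proof}

We fix the sign as in Lemma~\ref{lem:tail} and derive a contradiction.

\begin{proof}[Proof of Theorems~\ref{thm:sub} and~\ref{thm:crit}]
	We apply Green's identity on $(r,\infty)$ to each equation in \eqref{eq:system}. By Lemma~\ref{lem:tail}, there is no contribution from infinity. Testing the second equation against $Q$ gives
	\begin{equation}\label{eq:m}
		m(r)\coloneqq-r^{d-1}Q^2\Big(\frac vQ\Big)'=\int_r^\infty\Big(\omega u+\frac\lambda{\rho^2}v\Big)Q\,\rho^{d-1}d\rho.
	\end{equation}
	Testing the first against $y=-Q'$ or $y=y_\beta$ gives
	\begin{equation}\label{eq:green}
		r^{d-1}(uy'-u'y)=\int_r^\infty\Big[\omega vy+u\Big(L_++\frac\lambda{\rho^2}\Big)y\Big]\rho^{d-1}d\rho.
	\end{equation}
	When $\ell=0$ and $y=y_\beta$, both identities extend to $r=0$ by continuity, and $m(0)=0$ by \eqref{eq:origin}.

	\textbf{Step 1.} \emph{The last zero of $u$.}
	Let $r_1\ge0$ be the smallest number such that $u,v>0$ on $(r_1,\infty)$. By \eqref{eq:m}, $m>0$ on this interval. Hence $v/Q$ decreases there, and $v(r_1)>0$. If $r_1$ were $0$, we would have $v(0)>0$, so $\ell=0$ by \eqref{eq:origin}. Then \eqref{eq:m} would give $m(0)>0$, which is false. Thus
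	\begin{equation*}
		r_1>0,\qquad u(r_1)=0,\qquad u'(r_1)\ge0.
	\end{equation*}
	It follows that none of our comparison functions $y$ can satisfy
	\begin{equation}\label{eq:super}
		y>0\quad\text{and}\quad\Big(L_++\frac\lambda{r^2}\Big)y\ge0\qquad\text{on }(r_1,\infty).
	\end{equation}
	Indeed, at $r=r_1$ the left-hand side of \eqref{eq:green} would be nonpositive and the right-hand side positive.

	If $\ell\ge1$, then $\lambda\ge d-1$, and $y=-Q'$ satisfies \eqref{eq:super} by \eqref{eq:kernel}. Hence $\ell=\lambda=0$. If $\theta(r_1)\ge\alpha$, then $y=y_\alpha$ satisfies \eqref{eq:super} by Lemma~\ref{lem:theta} and \eqref{eq:Ly}. Hence $\theta(r_1)<\alpha$.

	\textbf{Step 2.} \emph{The last zero of $m$.}
	Since $m(0)=0$ and $m>0$ on $(r_1,\infty)$, the function $m$ has a largest zero $r_0\in[0,r_1]$. On $(r_0,\infty)$ we have $m>0$, so $v/Q$ is decreasing. As $v$ is positive for large $r$, it is positive on all of $(r_0,\infty)$. Moreover, $m'(r_0)\ge0$ and $m'=-\omega r^{d-1}uQ$, so
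	\begin{equation*}
		r_0^{d-1}u(r_0)\le0.
	\end{equation*}

	We now choose $\beta\coloneqq\theta(r_0)$ and $y\coloneqq y_\beta$. By Lemma~\ref{lem:theta},
	\begin{equation*}
		y(r_0)=0,\qquad y'(r_0)\ge0,\qquad y>0\ \text{ on }(r_0,\infty).
	\end{equation*}
	Since $\beta\le\theta(r_1)<\alpha$, the function $h\coloneqq L_+y/Q$ is bounded and increasing by \eqref{eq:Ly}. As $m$ vanishes at $r_0$ and at infinity, an integration by parts yields
	\begin{equation*}
		\int_{r_0}^\infty u(L_+y)\rho^{d-1}d\rho=-\frac1\omega\int_{r_0}^\infty m'h\,d\rho=\frac1\omega\int_{r_0}^\infty mh'\,d\rho\ge0.
	\end{equation*}
	Therefore \eqref{eq:green} at $r=r_0$ gives
	\begin{equation*}
		0\ge r_0^{d-1}u(r_0)y'(r_0)\ge\omega\int_{r_0}^\infty vy\,\rho^{d-1}d\rho>0.
	\end{equation*}
	This contradiction proves Theorem~\ref{thm:sub} when $\kappa=1$ and Theorem~\ref{thm:crit} when $\kappa=0$.
\end{proof}

\begin{rem}
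	Steps 1 and 2 use only $\omega>0$ and the conclusion of Lemma~\ref{lem:tail}. The hypothesis $\omega>\kappa$ enters in that lemma, where it makes the equation for $g$ oscillatory and so forces $f$ to dominate. Like \cite{Kim}, we make no claim about internal modes or about the thresholds.
\end{rem}

\end{document}
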